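# N-body Elliptic Model with spin in proper variables: Lie-algebraic forms and their discretizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$-body elliptic Calogero model with spin exchange is brought to algebraic form for every $N$, every spin and every coupling constant. Two Lie-algebraic forms are derived. One is built on the $sl(N)$ elliptic top and the other, at coupling $-n/N$, on the $sl(n)$ top. Isospectral translation-invariant and dilatation-invariant discretizations follow.

## 1. Introduction

With the center of mass removed, the $N$-body elliptic Calogero operator with spin exchange is

$$
L=\Delta-2\sum_{i<j}\kappa(\kappa-P_{ij})\,\wp(x_i-x_j),\qquad \Delta=\frac1N\sum_{i<j}(\partial_i-\partial_j)^2, \tag{1.1}
$$

where $\wp'^2=4\wp^3-g_2\wp-g_3=4\prod_a(\wp-e_a)$. It acts on functions on $\mathfrak h=\{x\in\mathbb C^N:\sum x_i=0\}$ with values in a representation $U$ of $S_N$. The transposition $P_{ij}$ acts in $U$.

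Any spin space splits into irreducible sectors, so we take $U=U_\lambda$, where $\lambda$ is a Young diagram with $N$ boxes, and put $r=\dim U$. The diagram $(N)$ gives the spinless model. The hooks $(N-p,1^p)$ give the supersymmetric model.

Lie-algebraic forms and discretizations for two bodies were found by Turbiner [1], who also proposed looking for matrix models built on superalgebras. Sokolov and Turbiner [2] found an $sl(3)$ form for three bodies. Matushko and Sokolov [3] conjectured a polynomial form for all $N$ and verified it for $N\le4$. The three-body model was discretized in [4]. All these results are spinless. Hidden superalgebras are known for the rational and trigonometric supersymmetric models [5]. The quasi-exactly-solvable elliptic spin models of [6] contain $\wp(x_i+x_j)$ and are different from (1.1).

We treat every $N$ and every $\lambda$. Write $\kappa=-n/N$, and let $b$ be the number of boxes of $\lambda$ outside its first row and first column.

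* For every complex $n$, the operator $L$ is gauge equivalent to an $r\times r$ matrix operator with polynomial coefficients in $N-1$ variables.
* For a positive integer $n$ there is a finite-dimensional invariant space. The spectrum of $NL$ on it is that of the $sl(n)$ elliptic top in the representation with highest weight $\lambda$ (Theorem 1).
* If $b=0$, the polynomial form is the $sl(N)$ elliptic top acting on differential forms (Theorem 2).
* If $b\ge1$, it is the $sl(N)$ top plus a first-order matrix operator. It can be written through the generators of $gl(N|b-1)$ with constant matrix coefficients (Theorem 3).

## 2. Lie-algebraic analysis

Let $\Lambda$ be the period lattice and $\mathcal E=\mathbb C/\Lambda$. The Weierstrass functions $\sigma$ and $\zeta=\sigma'/\sigma$ satisfy $\sigma(t+\omega)=\pm e^{\eta_\omega(t+\omega/2)}\sigma(t)$ for $\omega\in\Lambda$. If $u_1+u_2+u_3=0$, then

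$$
\Big(\sum_k\zeta(u_k)\Big)^2=\sum_k\wp(u_k),\qquad 
\sum_k\zeta(u_k)=-\frac12\,\frac{\wp'(u_1)-\wp'(u_2)}{\wp(u_1)-\wp(u_2)}. \tag{2.1}
$$

We abbreviate $x_{ij}=x_i-x_j$, $\partial_{ij}=\partial_i-\partial_j$, $\zeta_{ij}=\zeta(x_{ij})$, and so on.

**1. Gauge rotation and proper variables.** Summing the first identity (2.1) over all triples of particles gives

$$
\sum_i\Big(\sum_{j\ne i}\zeta_{ij}\Big)^2=\sum_{i<j}\big[N\zeta_{ij}^2-(N-2)\wp_{ij}\big].
$$

With $\Pi=\prod_{i<j}\sigma(x_{ij})$ we therefore get

$$
h_n\equiv N\,\Pi^{-\kappa}L\,\Pi^{\kappa}=\sum_{i<j}R^{(n)}_{ij},\qquad
R^{(n)}_{ij}=(\partial_{ij}-n\zeta_{ij})^2-n(n+2P_{ij})\wp_{ij}. \tag{2.2}
$$

Let $W_m$ be the $m$-dimensional space of entire functions of $t$ with the same multipliers as $\sigma^m$. A basis of $W_N$ is

$$
w_0=\sigma^N,\qquad w_k=\frac{(-1)^{k-1}}{k!}\,\sigma^N\wp^{(k-1)},\quad k=1,\dots,N-1.
$$

For $x\in\mathfrak h$ define $z_k(x)$ and the proper variables $\rho_k$ by

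$$
\Phi(t)\equiv\prod_i\sigma(t-x_i)=\sum_{k=0}^{N-1}z_k(x)\,w_k(t),\qquad \rho_k=\frac{z_k}{z_0}. \tag{2.3}
$$

Setting $t=x_i$ shows that the $\rho_k$ are, up to constant factors, the variables proposed by Matushko [2, 3]. In the rational limit they become elementary symmetric polynomials, up to sign. For $N=2$ we get $\rho_1=-1/\wp(x_{12}/2)$. This is the variable of [1] up to a shift of $\wp$, although the potential used there is $\wp(x_{12}/2)$.

Call a function *covariant* if $f(wx)=wf(x)$ for $w\in S_N$. Say that it has *level* $m\in\mathbb Z$ if the shift $x_i\to x_i+\omega$, $x_j\to x_j-\omega$ multiplies it by $e^{m\eta_\omega(x_{ij}+\omega)}$. The $z_k$ have level $1$, and $\Pi$ has level $N$. Let $\Theta_m(U)$ be the space of entire covariant $U$-valued functions of level $m$.

Consider the abelian variety $\mathcal A=\{x\in\mathcal E^N:\sum x_i=0\}$. By Abel's theorem, the map $\pi=[z_0:\dots:z_{N-1}]$ identifies $\mathcal A/S_N$ with $\mathbb P^{N-1}$. This map is finite and flat, and functions of level $m$ are sections of $\pi^*\mathcal O(m)$. Hence

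$$
\mathcal F=(\pi_*\mathcal O_{\mathcal A}\otimes U)^{S_N}
$$

is a vector bundle of rank $r$ on $\mathbb P^{N-1}$, and $\Theta_m(U)=H^0(\mathcal F(m))$.

**2. Cancellation of poles.** By an *integral* we mean a matrix differential operator on $\mathcal A$, with poles only on the walls $x_i=x_j$, that commutes with $L$ and with the action of $S_N$. See [7] for the construction of commuting integrals.

Let $v$ be a nonzero linear form in $z$. The factor $\Psi_v=\Pi^\kappa v^n$ is a power of the symmetric periodic function $\Pi^2/v^{2N}$. Conjugation by $\Psi_v$ therefore gives operators on rational sections of $\mathcal F$.

**Lemma 1.** *On the chart $v\neq0$, the operator $\Psi_v^{-1}L\Psi_v$ preserves local holomorphic sections of $\mathcal F$. If $2\kappa\notin\{1,3,5,\dots\}$, the same holds with any integral $I$ in place of $L$.*

*Proof.* By Hartogs' theorem it suffices to work near a point lying on exactly one wall, say $s=x_{12}-\omega=0$. There $\Psi_v/s^\kappa$ is holomorphic, nonvanishing and even in $s$, so we may replace $\Psi_v$ by $s^\kappa$.

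A covariant germ has the form $\sum s^jf_j$, where the $f_j$ are functions on the wall and $P_{12}f_j=(-1)^jf_j$. Up to terms that do not lower the order in $s$,

$$
\tilde L\equiv s^{-\kappa}Ls^\kappa=2\Big[\partial_s^2+\frac{2\kappa}{s}\partial_s-\frac{\kappa(1-P_{12})}{s^2}\Big]+\dots
$$

The bracket sends $s^jf_j$ to $c_js^{j-2}f_j$, where

$$
c_j=j(j-1+2\kappa)\quad(j\text{ even}),\qquad c_j=(j-1)(j+2\kappa)\quad(j\text{ odd}).
$$

Since $c_0=c_1=0$, the first claim follows.

Put $\tilde I=s^{-\kappa}Is^\kappa$. The orders in $s$ of the germs $\tilde If$, with $f$ holomorphic and covariant, are bounded below. Choose $f$ giving the least order $j$. If $j<0$, then $c_j\ne0$, so $\tilde I(\tilde Lf)=\tilde L(\tilde If)$ has order $j-2$. This contradicts the choice of $j$. ∎

The lemma has two consequences. First, in any algebraic frame of $\mathcal F$ over $z_0\neq0$, these operators have rational coefficients without poles, that is, *polynomial* coefficients in $\rho$. Frames are given in items 4 and 5. Second, for a positive integer $n$, the operator $h_n$ and all $\Pi^{-\kappa}I\,\Pi^\kappa$ preserve $\Theta_n(U)$, because the charts $v\ne0$ cover $\mathbb P^{N-1}$.

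**3. The $sl(n)$ form.** Let $\alpha=\omega/m$ run over the nonzero points of $\frac1m\Lambda/\Lambda$. By Legendre's relation, the operators

$$
(T_\alpha w)(t)=e^{-\eta_\omega t}\,w(t+\alpha)
$$

preserve $W_m$. They are the usual traceless clock-and-shift matrices. Changing the representative of $\alpha$ only rescales $T_\alpha$, and $T_{-\alpha}$ is proportional to $T_\alpha^{-1}$. The elliptic Euler–Arnold top (see [8]) is the quadratic element

$$
\mathsf T_m=-\sum_\alpha\wp(\alpha)\,T_\alpha\cdot T_\alpha^{-1}, \tag{2.4}
$$

where the product is taken in the enveloping algebra of $sl(W_m)=sl(m)$.

The next lemma is a differential counterpart of the Felder–Pasquier construction of Belavin's $R$-matrix [9].

**Lemma 2.** *Let $P$ exchange the two arguments of a function. On $W_m\otimes W_m$,*

$$
R^{(m)}=-2\sum_\alpha\wp(\alpha)\,T_\alpha\otimes T_\alpha^{-1}. \tag{2.5}
$$

*On every tensor power of $W_m$, we have $\sum_{i<j}R^{(m)}_{ij}=\mathsf T_m$.*

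*Proof.* Take $f\in W_m\otimes W_m$ and generic $s,t$, and put $x=s-t$. In

$$
g(u)=f(s+u,t-u)\,\frac{\sigma(x+u-mu)}{\sigma(mu)\,\sigma(x+u)},
$$

the shift $u\to u+\omega$ multiplies the first factor by $e^{m\eta_\omega(x+2u+\omega)}$ and the second by its inverse. So $g$ is elliptic. Near $u=0$ the second factor equals

$$
\frac1{mu}\Big[1-mu\,\zeta(x)+\frac{u^2}2\big(m^2\zeta(x)^2-m(m-2)\wp(x)\big)+O(u^3)\Big].
$$

The residues of $\wp(u)g(u)$ at $u=0$, $u=-x$ and $u=\alpha$ are, respectively,

$$
\frac1{2m}\big[(\partial_s-\partial_t-m\zeta(x))^2-m^2\wp(x)\big]f,\qquad -\wp(x)Pf,\qquad \frac{\wp(\alpha)}m\,(T_\alpha\otimes T_\alpha^{-1})f.
$$

There are no other poles. The residues sum to zero, which is (2.5).

The one-body terms of $\mathsf T_m$ are proportional to $\sum_\alpha\wp(\alpha)$. This sum vanishes, as one sees by expanding the identity $\sigma(mu)^2/\sigma(u)^{2m^2}=m^2\prod_\alpha(\wp(u)-\wp(\alpha))$ at $u=0$. The second claim follows. ∎

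Let $V_\lambda^{(n)}$ be the irreducible $gl(n)$-module with highest weight $\lambda$. It is zero if $\lambda$ has more than $n$ rows.

**Theorem 1.** *Let $n$ be a positive integer. The direct sum of $n$ copies of $h_n$ on $\Theta_n(U_\lambda)$ is similar to the direct sum of $N$ copies of $\mathsf T_n$ on $V_\lambda^{(n)}$. In particular, the two operators have the same eigenvalues, and*

$$
\dim\Theta_n(U_\lambda)=\frac Nn\,\dim V_\lambda^{(n)}. \tag{2.6}
$$

*Proof.* Let $\mathcal M$ be the line bundle on $\mathcal E^N$ with the multipliers of $\prod\sigma(x_i)^n$. Let $\Sigma:\mathcal E^N\to\mathcal E$ be the sum map, and put $\mathcal G=(\Sigma_*\mathcal M\otimes U)^{S_N}$. By Schur–Weyl duality,

$$
H^0(\mathcal G)=(W_n^{\otimes N}\otimes U)^{S_N}=V_\lambda^{(n)}.
$$

The substitution $x_i=y_i+X$, with $(y,X)\in\mathcal A\times\mathcal E$, is the base change of $\Sigma$ by the multiplication map $[N]:\mathcal E\to\mathcal E$. It turns the multipliers of $\mathcal M$ into those of level $n$ in $y$ and those of $\sigma(X)^{nN}$ in $X$. Thus

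$$
[N]^*\mathcal G=\Theta_n(U)\otimes\mathcal L,
$$

where $\mathcal L$ is a line bundle of degree $nN$.

The operator (2.2) respects the multipliers of $\mathcal M$ and does not involve $X$. It therefore defines an endomorphism of $\mathcal G$ whose pull-back is $h_n\otimes1$. On covariant functions, $P_{ij}$ exchanges $x_i$ and $x_j$. By Lemma 2 this endomorphism acts on $H^0(\mathcal G)$ as $\mathsf T_n$.

For $\epsilon\in\mathbb C$ and $j\geq 1$, let $\mathcal G'\subset\mathcal G$ and $Y\subset\Theta_n(U)$ be the kernels of $(h_n-\epsilon)^j$. Then $[N]^*\mathcal G'=Y\otimes\mathcal L$. Since $[N]$ has degree $N^2$, we get $\deg\mathcal G'=\frac nN\dim Y$. Moreover, $H^1(\mathcal G')$ injects into $H^1([N]^*\mathcal G')=0$. By Riemann–Roch,

$$
\dim\ker(\mathsf T_n-\epsilon)^j=\dim H^0(\mathcal G')=\frac nN\dim Y.
$$

These dimensions determine both Jordan forms. ∎

**4. The $sl(N)$ form in the supersymmetric sectors.** Let $\lambda=(N-p,1^p)$, so that $U=\Lambda^p\mathfrak h^*$. Its elements are polynomials of degree $p$ in the odd variables $\xi_i=dx_i$, with $\sum\xi_i=0$. Covariant functions are invariant $p$-forms. Near a wall, a holomorphic form invariant under $s\to-s$ is a holomorphic form in $s^2$ and the remaining coordinates. Hence $\mathcal F=\Omega^p$, and the products of $p$ of the differentials $\theta_k=d\rho_k$ give a frame.

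Let $J_{kl}$ be the Lie derivative along $z_k\,\partial/\partial z_l$, acting on forms $z_0^n\,f(\rho,\theta)$. On $f$ it acts as follows, for $k,l\ge1$:

$$
\begin{aligned}
J_{0k}&=\partial_{\rho_k}, & J_{00}&=n-\sum_l(\rho_l\partial_{\rho_l}+\theta_l\partial_{\theta_l}),\\
J_{kl}&=\rho_k\partial_{\rho_l}+\theta_k\partial_{\theta_l},\qquad & J_{k0}&=\rho_kJ_{00}-\theta_k\sum_l\rho_l\partial_{\theta_l}.
\end{aligned} \tag{2.7}
$$

For an endomorphism $X$ of $W_N$ with $Xw_l=\sum_kX_{kl}w_k$, put $J(X)=\sum X_{kl}J_{lk}$. Then $X\mapsto-J(X)$ is a representation of $gl(N)$.

**Theorem 2.** *For every hook $\lambda$ and every complex $n$,*

$$
z_0^{-n}\,h_n\,z_0^{n}=\mathbf T\equiv-\sum_{0\neq\alpha\in\frac1N\Lambda/\Lambda}\wp(\alpha)\,J(T_\alpha)\,J(T_\alpha^{-1}). \tag{2.8}
$$

*Proof.* Both sides are polynomial in $n$, so we may assume that $n$ is an integer with $n\ge p+3$. Take even variables $t_1,\dots,t_n$ and odd variables $\chi_1,\dots,\chi_n$ with $\sum\chi_a=0$. Write $\zeta_{ia}=\zeta(x_i-t_a)$, and similarly for $\wp$ and $\wp'$. Define

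$$
K=\prod_a\big(\Phi(t_a)+d\Phi(t_a)\,\chi_a\big)=\prod_{i,a}\sigma(t_a-x_i)\;\exp\Big(\sum_{i,a}\zeta_{ia}\xi_i\chi_a\Big). \tag{2.9}
$$

We first show that

$$
\sum_{i<j}R^{(n)}_{ij}K=\sum_{a<a'}R^{(N)}_{aa'}K. \tag{2.10}
$$

On the left, $P_{ij}$ exchanges $\xi_i$ and $\xi_j$. On the right, the derivatives act on $t$, and $P_{aa'}$ exchanges $\chi_a$ and $\chi_{a'}$. Without odd variables, (2.10) is a kernel identity of the type found by Langmann [10].

Put

$$
c_{ij;a}=\zeta_{ia}-\zeta_{ja}-\zeta_{ij},\qquad C_{ij;aa'}=\zeta_{ia}-\zeta_{ja}-\zeta_{ia'}+\zeta_{ja'},\qquad \beta_i=\sum_a\wp_{ia}\xi_i\chi_a.
$$

By (2.1),

$$
c_{ij;a}^2=\wp_{ia}+\wp_{ja}+\wp_{ij},\qquad 2(\wp_{ij}-\wp_{ia})\,c_{ij;a}=\wp'_{ia}+\wp'_{ij}. \tag{2.11}
$$

From (2.9) and $\sum\chi_a=0$,

$$
(\partial_{ij}-n\zeta_{ij})K=\Big(\sum_ac_{ij;a}-\beta_i+\beta_j\Big)K,\qquad
P_{ij}K=\Big(1-(\xi_i-\xi_j)\sum_ac_{ij;a}\chi_a\Big)K.
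$$

The left side of (2.10) is therefore $(Z_0+Z_1+Z_2)K$, where $Z_d$ has degree $d$ in $\xi$.

In degree zero, the pair $i<j$ contributes $(\sum_ac_{ij;a})^2-\sum_a(\wp_{ia}+\wp_{ja})-n^2\wp_{ij}$. Using $(\sum_ac_{ij;a})^2=n\sum_ac_{ij;a}^2-\sum_{a<a'}C_{ij;aa'}^2$ and (2.11), we get

$$
Z_0=(n-1)(N-1)\sum_{i,a}\wp_{ia}-\sum_{i<j}\sum_{a<a'}C_{ij;aa'}^2.
$$

In degree one, $\xi_i\chi_a$ is multiplied by

$$
\sum_{j\ne i}\Big[-2\wp_{ia}\sum_{a'}c_{ij;a'}-\wp'_{ia}+2n\,\wp_{ij}\,c_{ij;a}\Big].
$$

Substitute $c_{ij;a'}=c_{ij;a}-C_{ij;aa'}$ and apply (2.11). The resulting term $n\sum_{j\ne i}\wp'_{ij}$ does not depend on $a$, so it drops out because $\sum\chi_a=0$. What remains is

$$
Z_1=\sum_{i,a}\Big[2\wp_{ia}\sum_{j,a'}C_{ij;aa'}+(n-1)(N-1)\wp'_{ia}\Big]\xi_i\chi_a.
$$

In degree two, $\beta_i^2=0$ gives

$$
Z_2=\sum_{i<j}(\beta_i-\beta_j)^2=-\Big(\sum_{i,a}\wp_{ia}\xi_i\chi_a\Big)^2.
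$$

This calculation did not use $\sum x_i=0$. Now interchange $(x,\xi,N)$ and $(t,\chi,n)$. The kernel $K$ changes at most by a sign, while $C_{ij;aa'}$, $\wp'_{ia}$ and $\xi_i\chi_a$ all change sign. Each $Z_d$ is unchanged, which proves (2.10).

For $x\in\mathfrak h$, the kernel lies in $W_N^{\otimes n}$ as a function of $t$. Exchanging $\chi_a,\chi_{a'}$ in $K$ has the same effect as exchanging $t_a,t_{a'}$. By Lemma 2, the right side of (2.10) is $\mathsf T_NK$, with $\mathsf T_N$ acting on $t$.

The even derivation $J(X)$ sends $\Phi$ to $X\Phi$ and $d\Phi$ to $X\,d\Phi$. It therefore acts on $K$ as $X$ acts on $W_N^{\otimes n}$. Reversing the two factors in (2.4) amounts to $\alpha\to-\alpha$ and changes nothing. Hence both sides of (2.8) agree on

$$
z_0^{-n}K=\prod_a\sum_k(\rho_k+\theta_k\chi_a)\,w_k(t_a),\qquad \rho_0=1,\quad\theta_0=0.
$$

Here $dz_0$ has cancelled, again because $\sum\chi_a=0$.

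Take the coefficient of $w_{k_1}(t_1)\cdots w_{k_{n-1}}(t_{n-1})\,w_0(t_n)$, and expand it in the independent variables $\chi_1,\dots,\chi_{n-1}$. This produces every monomial $\rho^m\theta_{k_1}\cdots\theta_{k_p}$ with $|m|\le n-1-p$, and in particular all those with $|m|\le2$. Two second-order operators that agree on these monomials are equal. ∎

The form (2.8) has no singularity in the degenerate limits. Define $R^{kl}_{k'l'}$ by $R^{(N)}(w_{k'}\otimes w_{l'})=\sum R^{kl}_{k'l'}\,w_k\otimes w_l$. By (2.5),

$$
\mathbf T=\tfrac12\sum R^{kl}_{k'l'}\,J_{k'k}J_{l'l}.
$$

The expansions of $\sigma,\zeta,\wp$ at the origin have coefficients polynomial in $g_2,g_3$. The $w_k$ have distinct orders there, with leading coefficient $1$. So the $R^{kl}_{k'l'}$ are polynomials in $g_2,g_3$, and the same variables and generators serve the trigonometric and rational models.

For $p=0$, Theorem 2 gives the polynomial form conjectured in [3]. That case has close precedents: the classical spinless model is equivalent to the top [8], and Hasegawa [11] related the Ruijsenaars operators on symmetric theta functions to Belavin's $R$-matrix.

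For an integer $n>p$, the space $H^0(\Omega^p(n))$ is the module dual to $V^{(N)}_{(n-p,1^p)}$ [12]. Passing to the dual module only transposes $\mathsf T_N$. Theorems 1 and 2 thus give a duality between tops of different rank.

**Corollary.** *For $0\le p<\min(n,N)$,*

$$
\det\big(\epsilon-\mathsf T_N\,\big|\,V^{(N)}_{(n-p,1^p)}\big)^{n}=\det\big(\epsilon-\mathsf T_n\,\big|\,V^{(n)}_{(N-p,1^p)}\big)^{N}. \tag{2.12}
$$

For $N=3$, $n=2$, $p=0$, the right side involves the ordinary asymmetric top of spin $3/2$. It gives two triply degenerate levels $\epsilon=\pm\sqrt{12g_2}$. (The sextic printed in [2, 4] does not show this degeneracy, but the operator $h(x,y)$ given there does. On $1,x;\ x^2,y^2;\ y,xy$ it is block triangular, and in the notation of [2] each block has characteristic polynomial $E^2+4\tau E+4\mu$.)

**5. The remaining sectors.** Now suppose that $\lambda$ is not a hook. If it has $\ell$ rows, then $b=N+1-\lambda_1-\ell\ge1$. We have

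$$
H^i(\mathcal F(m))=\big(H^i(\mathcal A,\pi^*\mathcal O(m))\otimes U\big)^{S_N}.
$$

Let $0<i<N-1$. For $m\ne0$ this group vanishes by Kodaira's theorem, since $\pi^*\mathcal O(1)$ is ample and $\mathcal A$ has trivial canonical bundle. For $m=0$ it vanishes because $H^i(\mathcal A,\mathcal O)\cong\Lambda^i\mathfrak h$ is a hook representation.

Horrocks' theorem [13] says that a vector bundle on projective space with no intermediate cohomology in any twist is a sum of line bundles. So $\mathcal F=\bigoplus_{\mu=1}^r\mathcal O(-d_\mu)$. Equivalently, there are $\phi_\mu\in\Theta_{d_\mu}(U)$ such that, for all $m$,

$$
\Theta_m(U)=\phi_1\mathcal P_{m-d_1}\oplus\dots\oplus\phi_r\mathcal P_{m-d_r}. \tag{2.13}
$$

Here $\mathcal P_d$ is the space of homogeneous polynomials of degree $d$ in $z$, or of polynomials of degree at most $d$ in $\rho$. The functions $\phi_\mu z_0^{-d_\mu}$ give a frame of $\mathcal F$ over $z_0\ne0$.

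Since $\Theta_m(U)=0$ for $m\le0$, formula (2.6) determines the degrees:

$$
\sum_\mu t^{d_\mu}=(1-t)^N\sum_{m\ge1}\frac Nm\,\dim V_\lambda^{(m)}\;t^m. \tag{2.14}
$$

Compare the enumeration of cyclic descents of tableaux [14], where hooks are also exceptional.

**Theorem 3.** *Let $\lambda$ not be a hook, and let $n$ be any complex number.*

*(a) The substitution $f=\sum\phi_\mu F_\mu(z)$, with $F_\mu$ homogeneous of degree $n-d_\mu$, transforms $h_n$ into*

$$
\mathbf T\cdot 1_r+\sum_kA_k(z)\frac{\partial}{\partial z_k}+B(z). \tag{2.15}
$$

*Here $\mathbf T$ is (2.8) with $J_{kl}=z_k\partial/\partial z_l$. The matrices $A_k$ and $B$ do not depend on $n$. Their $(\mu,\nu)$ entries lie in $\mathcal P_{d_\nu-d_\mu+1}$ and $\mathcal P_{d_\nu-d_\mu}$, respectively.*

*(b) The degrees $d_\mu$ take exactly the values $\ell,\ell+1,\dots,\ell+b-1$.*

*(c) Let $E_{\mu\nu}$ be the matrix units. The operator (2.15) is a polynomial in the $J_{kl}$, the $E_{\mu\nu}$ with $d_\mu=d_\nu$, and*

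$$
Q^+=z_kE_{\nu\mu},\qquad Q^-=E_{\mu\nu}\frac\partial{\partial z_k}\qquad(d_\mu=d_\nu+1). \tag{2.16}
$$

*If $b=1$, it is a quadratic element of the enveloping algebra of $gl(N)\oplus gl(r)$. If $b\ge2$, the operators $Q^-$ cannot be omitted for any choice of the $\phi_\mu$.*

*Proof.* (a) Let $\phi\in\Theta_d(U)$, and let $F(z)$ be a scalar function, homogeneous of degree $m=n-d$. From (2.2) and the case $p=0$ of Theorem 2,

$$
\begin{aligned}
h_n(\phi F)={}&\phi\,\mathbf TF+(h_d\phi)F\\
&+2\sum_{i<j}\Big[(\partial_{ij}-d\zeta_{ij})\phi\cdot(\partial_{ij}-m\zeta_{ij})F-m\,\wp_{ij}(d-1+P_{ij})\phi\,F\Big].
\end{aligned}
$$

By the chain rule and Euler's identity $mF=\sum z_k\,\partial F/\partial z_k$, the second line equals $\sum_k\psi_k\,\partial F/\partial z_k$, where $\psi_k$ is its value for $F=z_k$. Since $\mathbf Tz_k=0$, Lemma 1 gives

$$
\psi_k=h_{d+1}(z_k\phi)-z_k\,h_d\phi\in\Theta_{d+1}(U),\qquad h_d\phi\in\Theta_d(U).
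$$

Take $\phi=\phi_\nu$ and expand these two functions by (2.13). The coefficients are the $\nu$-th columns of $A_k$ and $B$.

(b) By (2.14), $\min d_\mu=\ell$. The splitting of $\mathcal F$ shows that $H^{N-1}(\mathcal F(-m))\ne0$ exactly when $m\ge N-\max d_\mu$. By Serre duality on $\mathcal A$, this group is dual to $\Theta_m(U\otimes\mathrm{sgn})$. Formula (2.6), applied to the transposed diagram, shows that the latter is nonzero exactly when $m\ge\lambda_1$. Hence $\max d_\mu=N-\lambda_1=\ell+b-1$.

Fix $d$ with $\ell\le d<\ell+b-1$. Suppose that $h_n$ preserves the local combinations of the $\phi_\nu$ with $d_\nu\le d$. Then so do the operators

$$
[h_n,\rho_k]=2N\,\nabla\rho_k\cdot\nabla+\text{a scalar function}.
$$

At a generic point the gradients $\nabla\rho_k$ span $\mathfrak h$. The span of these $\phi_\nu(x)$ is therefore a constant subspace of $U$. It is nonzero and proper, and by covariance it is $S_N$-invariant. This contradicts the irreducibility of $U$.

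So (2.15) has a nonzero entry with $d_\nu\le d<d_\mu$. By the degrees in (a), this is possible only for $d_\nu=d$ and $d_\mu=d+1$. Thus there are no gaps among the degrees.

(c) The entries with $d_\mu>d_\nu$ are linear combinations of the $Q^-$. Every other entry is a combination of terms $z^\gamma E_{\mu\nu}$ and $z^\gamma E_{\mu\nu}J_{kl}$ with $|\gamma|=d_\nu-d_\mu$. For $|\gamma|>0$, part (b) shows that $z^\gamma E_{\mu\nu}$ is a product of operators $Q^+$. If $b=1$, only $\gamma=0$ occurs.

Finally, all generators except $Q^-$ preserve the combinations of the $\phi_\nu$ with $d_\nu\le\ell$. For $b\ge2$ we have just shown that $h_n$ does not. ∎

Generators of the type (2.16) are familiar from matrix quasi-exactly-solvable problems [15]. To exhibit the superalgebra, take odd variables $\vartheta_1,\dots,\vartheta_{b-1}$ and replace $F_\mu$ by $F_\mu\,\vartheta_1\cdots\vartheta_{d_\mu-\ell}$. All components then have total degree $n-\ell$. Up to sign, $Q^+$ and $Q^-$ become matrix units multiplied by $z_k\partial_{\vartheta_j}$ and $\vartheta_j\partial_{z_k}$. Hence (2.15) is the restriction of a matrix with entries in the enveloping algebra of $gl(N|b-1)$.

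**6. An example.** In general $A_k$ and $B$ are determined by the finite expansions in the proof of (a), and we have no closed formula for them. We compute them for the first diagram that is not a hook, $\lambda=(2,2)$. This is the singlet sector of four spins $1/2$. Here $r=2$ and $d_1=d_2=2$.

The coordinates $y_k=x_1+x_{k+1}$, $k=1,2,3$, are orthonormal on $\mathfrak h$. Put $\wp_k=\wp(y_k)$, $S=\sum\wp_k$ and $D=\prod_{k<l}(\wp_k-\wp_l)$. A basis of the linear forms in $z$ is

$$
v_0=\prod_k\sigma(y_k),\qquad v_a=v_0\prod_k(\wp_k-e_a)^{1/2},\quad a=1,2,3,
$$

and $\Pi=\pm v_0^4D$. We may take $\phi_\mu=v_0^2f_\mu$, where $f_1$ and $f_2$ have first components $\wp_2-\wp_3$ and $\wp_1(\wp_2-\wp_3)$, and the other components follow cyclically. The $sl(2)$-module $V^{(2)}_{(2,2)}$ is trivial, so $B=0$ by Theorem 1. Write (2.15) as $\mathbf T+\sum_{a=0}^3M_a\,v_a\partial_{v_a}$.

Since $\mathbf T$ annihilates constants and linear forms, $\mathbf Tv_0^m=m(m-1)\,c\,v_0^m$ for some function $c$. At $m=-4$ the spinless operator $L$ is $\Delta$, and $\Delta D=20SD$ gives $c=4S$. At $n=0$ we have $h_0=4\Delta$, which must act on $f_1,f_2$ as $24S-2M_0$. The identities

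$$
\Delta f_1=6Sf_1-6f_2,\qquad \Delta f_2=6Sf_2-\tfrac12g_2f_1
$$

then determine $M_0$.

Applying the commutator of $h_n$ with $v_a/v_0$ to $v_0\phi_\mu$ and to $v_0$ shows that $M_a-M_0$ acts on $f_1,f_2$ as

$$
16\sum_k\Big(\wp_k^2+e_a\wp_k+e_a^2-\frac{g_2}4\Big)\,D^{1/2}\frac{\partial}{\partial\wp_k}D^{-1/2}.
$$

We obtain

$$
M_0=\begin{pmatrix}0&g_2\\12&0\end{pmatrix},\qquad
M_a=\begin{pmatrix}-8e_a&16e_a^2-3g_2\\-4&8e_a\end{pmatrix}. \tag{2.17}
$$

All four matrices square to $12g_2$, so at $n=3$ the levels are $\pm\sqrt{12g_2}$. This agrees with Theorem 1 and (2.12), since $V^{(3)}_{(2,2)}$ is dual to $V^{(3)}_{(2)}$ as an $sl(3)$-module.

## 3. Translation invariant discretization

In every sector we now have a matrix operator $\mathbf h(\rho,\partial)$ with polynomial coefficients. It is (2.8) for hooks, and otherwise it is (2.15) acting on the components $F_\mu(1,\rho)$. For a positive integer $n$ it preserves the space $\mathcal V_n$ of polynomial columns corresponding to $\Theta_n(U)$.

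Following Smirnov and Turbiner [16], take the canonical pairs

$$
\mathcal D_k=\frac{e^{\delta_k\partial_{\rho_k}}-1}{\delta_k},\qquad X_k=\rho_k\,e^{-\delta_k\partial_{\rho_k}},\qquad[\mathcal D_k,X_l]=\delta_{kl}. \tag{3.1}
$$

Put $\mathbf h_\delta=\mathbf h(X,\mathcal D)$. Let $G_\delta$ be the invertible linear map on polynomials that replaces each power $\rho_k^m$ in a monomial by $\rho_k(\rho_k-\delta_k)\cdots(\rho_k-(m-1)\delta_k)$. On monomials one checks that $G_\delta\partial_{\rho_k}=\mathcal D_kG_\delta$ and $G_\delta\rho_k=X_kG_\delta$. Therefore

$$
\mathbf h_\delta\,G_\delta=G_\delta\,\mathbf h. \tag{3.2}
$$

Thus the finite-difference operator $\mathbf h_\delta$ preserves $G_\delta\mathcal V_n$. Its spectrum there is given by Theorem 1 and does not depend on the spacings.

The coefficients of $\mathbf h$ have degree at most $\max(4,b+1)$, so the number of points in the difference equation is bounded independently of $n$. The substitution (3.1) is an algebra homomorphism. It therefore takes the integrals of Lemma 1 to finite-difference operators commuting with $\mathbf h_\delta$, and it preserves all relations among them.

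## 4. Dilatation invariant discretization

Let $q$ be nonzero and not a root of unity, and put $\{m\}=(1-q^m)/(1-q)$. The Jackson derivatives are

$$
D_kf=\frac{f(\rho)-f(\rho_1,\dots,q\rho_k,\dots,\rho_{N-1})}{(1-q)\rho_k}. \tag{4.1}
$$

The deformation in [1] keeps the eigenfunctions polynomial but is not designed to keep the spectrum. The canonical partner of $D_k$ from [17], used in [4], keeps the spectrum but is pseudodifferential. Truncating that partner gives a true finite-difference operator with the same algebraic spectrum.

Fix a positive integer $n$. Let $M$ be the largest degree occurring in $\mathcal V_n$ plus the largest degree of a coefficient of $\mathbf h$. Let $\gamma$ be the polynomial of degree at most $M$ with

$$
\gamma(\{m\})=\frac{m+1}{\{m+1\}},\qquad m=0,\dots,M.
$$

Write $\mathbf h$ with all derivatives on the right, and define

$$
\mathbf h_q=\mathbf h(X,D),\qquad X_k=\rho_k\,\gamma(\rho_kD_k),\qquad G_q\,\rho^m=\prod_k\frac{m_k!}{\{m_k\}!}\;\rho^m. \tag{4.2}
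$$

Then $G_q\partial_{\rho_k}=D_kG_q$ on all polynomials, and $G_q\rho_k=X_kG_q$ on polynomials of degree at most $M$. By the choice of $M$,

$$
\mathbf h_q\,G_q=G_q\,\mathbf h\qquad\text{on }\mathcal V_n. \tag{4.3}
$$

So $\mathbf h_q$ preserves $G_q\mathcal V_n$, and its spectrum there is again given by Theorem 1. It is a finite sum of dilatations with Laurent polynomial coefficients, although the number of terms may grow with $n$. As $q\to1$, the interpolation nodes tend to $0,\dots,M$ and the values tend to $1$. Hence $\gamma\to1$ and $\mathbf h_q\to\mathbf h$.

We end with two remarks. As in [1, 2], the spectral problems here are algebraic: for positive $n$ the factor $\Pi^{-n/N}$ is singular on the walls, and we make no claim about self-adjoint boundary conditions. Also, invariant spaces of theta functions at special couplings go back to Cherednik [18]. The relation between $S_N$ at coupling $n/N$ and $sl(n)$ has a counterpart for rational Cherednik algebras in the work of Calaque, Enriquez and Etingof [19].

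## References

1. A. Turbiner, *Two-body elliptic model in proper variables: Lie-algebraic forms and their discretizations*, solv-int/9710004.
2. V. V. Sokolov, A. V. Turbiner, J. Phys. A **48** (2015) 155201; arXiv:1409.7439.
3. M. G. Matushko, V. V. Sokolov, Teoret. Mat. Fiz. **191** (2017) 14–24.
4. A. V. Turbiner, J. C. Lopez Vieyra, M. A. Guadarrama-Ayala, SIGMA **20** (2024) 012; arXiv:2305.00529.
5. L. Brink, A. Turbiner, N. Wyllard, J. Math. Phys. **39** (1998) 1285.
6. F. Finkel, D. Gómez-Ullate, A. González-López, M. A. Rodríguez, R. Zhdanov, *$A_N$-type Dunkl operators and new spin Calogero–Sutherland models*, hep-th/0102039.
7. O. Chalykh, *Integrability of the Inozemtsev spin chain*, arXiv:2407.03276.
8. A. Levin, M. Olshanetsky, A. Zotov, Commun. Math. Phys. **236** (2003) 93.
9. G. Felder, V. Pasquier, *A simple construction of elliptic $R$-matrices*, hep-th/9402011.
10. E. Langmann, J. Math. Phys. **47** (2006) 022101.
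11. K. Hasegawa, Commun. Math. Phys. **187** (1997) 289.
12. R. Bott, Ann. of Math. **66** (1957) 203.
13. G. Horrocks, Proc. London Math. Soc. (3) **14** (1964) 689.
14. R. M. Adin, V. Reiner, Y. Roichman, *On cyclic descents for tableaux*, arXiv:1710.06664.
15. Y. Brihaye, J. Nuyts, Commun. Math. Phys. **195** (1998) 1.
16. Yu. Smirnov, A. Turbiner, Mod. Phys. Lett. A **10** (1995) 1795.
17. C. Chryssomalakos, A. Turbiner, J. Phys. A **34** (2001) 10475.
18. I. Cherednik, Commun. Math. Phys. **169** (1995) 441.
19. D. Calaque, B. Enriquez, P. Etingof, *Universal KZB equations I: the elliptic case*, math/0702670.
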